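\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GapSVP}{\mathrm{GapSVP}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Solving the Rubik's Cube Approximately is as Hard as Factoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $\varepsilon>0$, the number of moves needed to solve a given $n\times n\times n$ Rubik's Cube cannot be approximated within a factor of $n^{1-\varepsilon}$ in polynomial time, unless integer factoring and the shortest vector problem with polynomial gap both have randomized polynomial-time algorithms. This holds for slice turns and wide turns, and for colored or individually labeled stickers. The exponent is optimal for slice turns, for which we give an $O(n/\log n)$-approximation algorithm. Under standard cryptographic assumptions we also construct scrambles of only $n^{1+\varepsilon}$ moves that are computationally indistinguishable from uniformly random positions, so that every efficient solver spends $\Omega(n^2/\log n)$ moves on them. As a warm-up, we prove the same inapproximability factor for the $n\times n\times 1$ Rubik's Square, assuming local pseudorandom generators.
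\end{abstract}

\section{Introduction}

An $n\times n\times n$ Rubik's Cube is scrambled by rotating its slices, and it is solved when every face again shows a single color. Demaine, Demaine, Eisenstat, Lubiw, and Winslow \cite{ddelw} showed that the hardest positions need $\Theta(n^2/\log n)$ moves. Recent solvers come within a small constant factor of their counting lower bound \cite{mrpd}, and the same order of moves is what a random scramble needs in order to mix \cite{hough}. These bounds say nothing about a position that happens to lie close to the solved state. Demaine, Eisenstat, and Rudoy \cite{der} proved that finding a shortest solution of a given position is NP-complete, but their reduction does not exclude a solver that wastes one move. Whether an efficient solver can always come within a constant factor of the optimum was asked in \cite{ddelw}. For the $(n^2-1)$-puzzle it can \cite{ratner}.

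We determine the polynomial order of the best approximation ratio for the Cube, assuming that factoring or lattice problems are hard. We prove the following.
\begin{itemize}
\item A polynomial-time $n^{1-\varepsilon}$-approximation would factor every integer, and would solve the shortest vector problem with polynomial gap on every lattice, in randomized polynomial time. For a suitable constant $C$, even the ratio $n/\log^C n$ would give a factoring algorithm faster than any known (Theorem~\ref{thm:main}).
\item Under standard cryptographic assumptions, one can efficiently generate $n^{1+\varepsilon}$ moves whose result no efficient test can tell from a uniformly random position. Any efficient solver needs $(12.88-o(1))\,n^2/\log_2 n$ moves to undo them, which is the counting bound for a random position (Theorem~\ref{thm:scramble}).
\item A position at distance $k$ in a slice metric can be solved in polynomial time with $O(k^2/\log k)$ moves, and also within a factor $O(n/\log n)$ of optimal (Theorem~\ref{thm:algorithm}).
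\end{itemize}
The lower bounds also cover the wide turn metrics proposed for study in \cite{der}. They are not NP-hardness results. We show that a deterministic NP-hardness proof for our gap, of the usual kind, would settle a long-standing problem in circuit complexity (Corollary~\ref{cor:explicit}).

The main observation is that the Cube is a parallel computer. It has about $n^2/4$ clusters of center stickers, indexed by pairs $(i,j)$, and $O(4^d n\log n)$ moves suffice to evaluate a Boolean formula of depth $d$ in all of them at once. The formula may read arbitrary data attached to $i$ and arbitrary data attached to $j$. We obtain this by combining the parallel commutators of \cite{ddelw} with Barrington's simulation of formulas by commutators \cite{barrington}. Formulas of this two-sided kind can output pseudorandom matrices, called synthesizers by Naor and Reingold \cite{nr}. Deriving hardness from pseudorandom objects of low complexity is an established method in learning theory \cite{kv} and in circuit and formula minimization \cite{rr,kc,akrr}. We know of no earlier use of it for the Cube.

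Section~\ref{sec:problems} defines the puzzle problems. Section~\ref{sec:matrices} introduces the matrix problems that we reduce from and relates them to factoring and lattices. Section~\ref{sec:square} treats the Rubik's Square, and Section~\ref{sec:cube} treats the Rubik's Cube. Section~\ref{sec:algorithm} gives the approximation algorithm, and Section~\ref{sec:future} lists open questions.

\section{Rubik's Cube and Rubik's Square problems}
\label{sec:problems}

\subsection{Rubik's Square}

The \emph{Rubik's Square} is an $n\times n\times1$ array of unit cubes, called \emph{cubies}, with a colored sticker on every exposed cubie face. A move flips one row or one column by $180^\circ$ about its long axis. The puzzle is solved when its six faces are monochromatic in six different colors. In the \emph{Group} version the stickers are individually labeled, and each must return to its original position.

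\subsection{Rubik's Cube}

The \emph{Rubik's Cube} is the corresponding $n\times n\times n$ array, and it too has a colored version and a Group version. A \emph{slice move} rotates one layer. A \emph{wide move} rotates a block of consecutive layers that includes a face. In the Slice Turn Metric (STM) and the Wide Turn Metric (WTM) the angle is any multiple of $90^\circ$. In the quarter turn metrics SQTM and WQTM it is $\pm90^\circ$. Two goals and four metrics give eight \emph{variants}. There are at most $27n$ moves in all, and a slice quarter turn is a product of at most two wide quarter turns.

\begin{problem}
Fix a variant of either puzzle. The input is a solvable configuration, whose shortest solution has some length $\OPT$. A \textbf{$\rho$-approximation} outputs a number between $\OPT$ and $\rho\cdot\OPT$, with probability at least $2/3$.
\end{problem}

A lower bound for this problem also applies to algorithms that output a move sequence.

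\subsection{Notation}

We write $\lg$ for $\log_2$ and assume $n\ge6$. We use the coordinates of \cite{der}. Put $a=\lfloor n/2\rfloor$. Each coordinate of a cubie lies in $\{\pm1,\dots,\pm a\}$, or equals $0$ if $n$ is odd. The $+z$ face is the \emph{top}. A slice at coordinate $\pm i$ has \emph{index} $i$. The indices in
\[
I=\{1,\dots,r\},\qquad r=a-1,
\]
are \emph{inner}, and the indices $a$ and $0$ are \emph{outer}. A slice move is inner or outer according to its index.

Moves are permutations of the sticker positions, composed from right to left, and $[P,Q]=PQP^{-1}Q^{-1}$. The moves of the Square generate a group $RS_n$, and those of the Cube generate a group $RC_n$. For $t$ in one of these groups, $|t|$ is the least number of flips or slice quarter turns whose product is $t$. We fix a solved coloring $C_0$, so $t$ describes the configuration $t(C_0)$.

One promise problem captures all eight variants of the Cube.

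\begin{problem}
\label{prob:gap}
The \textbf{Gap Rubik's Cube} problem with threshold $L=L(n)$ takes as input $t\in RC_n$. It is a ``yes'' instance if $|t|\le L$. It is a ``no'' instance if the coloring $t(C_0)$ cannot be solved in $n^2/\lg n$ or fewer moves, even when slice and wide moves are both allowed.
\end{problem}

\begin{lemma}
\label{lem:gap}
If $2\rho L\le n^2/\lg n$, then a $\rho$-approximation for any of the eight variants decides Problem~\ref{prob:gap}.
\end{lemma}

\begin{proof}
In every variant, a ``yes'' instance has $\OPT\le2L$ and a ``no'' instance has $\OPT>n^2/\lg n$.
\end{proof}

\subsection{Group-theoretic approach}
\label{sec:group}

The structure of $RC_n$ is well understood (see, for example, \cite{ddelw,hough}). We prove the few facts that we need.

Let $R$ be the group of the $24$ rotations of space that preserve the Cube. For $1\le i,j\le a$, let $p_{ij}$ be the position on the top face with $(x,y)=(i,j)$. Its orbit $O_{ij}=Rp_{ij}$ is a \emph{cluster}. No nontrivial rotation fixes $p_{ij}$, so $O_{ij}$ has $24$ positions, four on each face. We give the position $\mu p_{ij}$ the \emph{label} $\mu\in R$. Every move either fixes a sticker or applies a rotation to it, so every cluster is invariant under $RC_n$.

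A cluster $O_{ij}$ is \emph{generic} if $i$ and $j$ are distinct inner indices. There are $r(r-1)$ generic clusters, and they are pairwise disjoint. Let $\Alt(R)$ be the alternating group on the $24$ labels, and define
\[
H=\prod_{i\ne j\in I}\Alt(O_{ij}).
\]
This group acts trivially outside the generic clusters. Lemma~\ref{lem:rectangle} will show that $H\le RC_n$. Since clusters are invariant, $H$ is then a normal subgroup.

A position has two coordinates within its face. Its \emph{type} is the set of inner indices among their absolute values. Moves preserve types, and the positions of type $\{i,j\}$ with $i\ne j$ are exactly $O_{ij}\cup O_{ji}$. For $J\subseteq I$, let $\Omega_J$ be the set of positions whose type is contained in $J$. An inner move whose index is not in $J$ fixes $\Omega_J$ pointwise. Renaming the indices in $J$ identifies the action of the other moves on $\Omega_J$ with their action on a cube that has $|J|$ inner indices.

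Let $\Phi$ be the group generated by the outer moves. For $i\in I$, let $K_i$ be the group generated by the conjugates $f\pi f^{-1}$, where $f\in\Phi$ and $\pi$ is a slice move of index $i$. Then $\Phi$ normalizes $K_i$, and $K_i$ fixes every position whose type omits $i$.

\begin{lemma}
\label{lem:bounded}
The groups $\Phi$ and $K_i$ have order $O(1)$, and each of their elements is a product of $O(1)$ slice quarter turns.
\end{lemma}

\begin{proof}
Every position lies in some $\Omega_J$ with $|J|=2$, and every position moved by $K_i$ lies in some $\Omega_{\{i,u\}}$ with $u\neq i$. Hence a word in the generators of $\Phi$ or $K_i$ is trivial if and only if it is trivial on a cube with two inner indices. So these groups, with their generators, depend only on the parity of $n$.
\end{proof}

\section{Matrix problems}
\label{sec:matrices}

We reduce from the problem of distinguishing matrices computed by shallow formulas from random matrices. Formulas use binary AND gates and NOT gates.

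\begin{definition}
A Boolean matrix $M$ has \emph{depth $d$} if there are a formula $F$ of depth at most $d$ and bit strings $\alpha_i$ and $\beta_j$ such that $M_{ij}=F(\alpha_i,\beta_j)$ for all $i,j$. We call $F$ together with these strings a \emph{representation} of $M$.
\end{definition}

An algorithm $D$ has \emph{advantage} $\Delta$ against a random $m\times m$ matrix $M$ if its acceptance probabilities on $M$ and on a uniform $m\times m$ matrix differ by at least $\Delta$. The algorithm sees the matrix, but not its representation.

The three constructions below are essentially known. We include the arguments because we need them in a worst-case form, and for a given value of $m$.

\subsection{Matrices from factoring}

The first construction is the Diffie--Hellman synthesizer of \cite{nr}. The step from Diffie--Hellman to factoring follows Shmuely \cite{shmuely} and Biham, Boneh, and Reingold \cite{bbr}. We add the $2$-adic argument of Miller \cite{miller} so that it applies to every modulus.

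Let $N$ be an odd $\lambda$-bit integer with at least two distinct prime factors. Write $\Z_N^*=W\times W_2$, where $|W|$ is odd and $|W_2|$ is a power of two. Choose $g\in W$ uniformly, by raising a random unit to the power $2^\lambda$. Choose uniform exponents $u_i,v_j\in\{0,\dots,2^{5\lambda}-1\}$ and uniform strings $w_i\in\{0,1\}^\lambda$. Define the $m\times m$ matrix
\[
M^N_{ij}=\bigl\langle w_i,\ g^{u_iv_j}\bmod N\bigr\rangle\bmod 2,
\]
where the residue is read as a string of $\lambda$ bits.

\begin{lemma}
\label{lem:factoring}
The matrix $M^N$ has depth $O(\lg\lambda)$, and it can be sampled with a representation in time $\poly(\lambda,m)$. Suppose $m\le2^\lambda$, and suppose an algorithm $D$ with running time $T$ has advantage $\Delta\ge2^{-\lambda}$ against $M^N$. Then a proper factor of $N$ can be found with probability at least $1/2$ in time $\poly(\lambda,m,T,1/\Delta)$.
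\end{lemma}

\begin{proof}
Let $\alpha_i$ consist of $N$, $w_i$, and the residues $g^{u_i2^k}\bmod N$ for $0\le k<5\lambda$. Let $\beta_j$ be the binary expansion of $v_j$. To compute an entry, multiply the residues selected by $\beta_j$, reduce modulo $N$, and take the inner product with $w_i$. Iterated multiplication and division have circuits of logarithmic depth that can be constructed in polynomial time \cite{bch}. Unfolding them gives the formula.

We now factor $N$ in three steps. We try both $D$ and its negation, so assume that $D$ accepts $M^N$ more often than a uniform matrix. Put $\gamma=\Delta/m^2\ge2^{-3\lambda}$.

\emph{Predicting one bit.} Given $g$, $g^u$, $g^v$, and $w$, pick a uniform entry $(i,j)$. Let $(u,w)$ play the role of $(u_i,w_i)$, let $v$ play the role of $v_j$, and sample the data of all other rows and columns. We can compute every entry except $(i,j)$, because we know at least one of its two exponents. Fill in the true entries before $(i,j)$ in lexicographic order, and put random bits at $(i,j)$ and after it. Output the bit at $(i,j)$ if $D$ accepts, and its complement otherwise. By Yao's hybrid argument \cite{yao}, the output equals $\langle w,g^{uv}\bmod N\rangle \bmod 2$ with probability at least $1/2+\gamma$ when $g,u,v,w$ are uniform.

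\emph{Computing $g^{uv}$.} Call $(g,u,v)$ \emph{good} if the prediction succeeds with probability at least $1/2+\gamma/2$ over $w$ and the predictor's coins. At least a $\gamma$ fraction of the triples are good. For a good triple, the Goldreich--Levin algorithm \cite{gl} makes $\poly(\lambda,1/\gamma)$ calls to the predictor and returns a list that contains $g^{uv}\bmod N$ with probability at least $1/2$.

\emph{Finding a factor.} Choose a uniform unit $h=h_1h_2$, where $h_1\in W$ and $h_2\in W_2$, and guess $s\in\{1,\dots,\lambda\}$ uniformly. Modulo an odd prime power the units form a cyclic group of even order, so the order of $h_2$ there takes any given value with probability at most $1/2$. Thus, with probability at least $1/(2\lambda)$, the orders of $h_2$ modulo the prime power factors of $N$ are not all equal, and the largest is $2^s$. Condition on this event, which is independent of $h_1$. Then $\zeta=h_2^{2^{s-1}}$ is $1$ modulo some of these prime powers and $-1$ modulo the others, and $\gcd(\zeta-1,N)$ is a proper factor.

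Put $y=h^{2^s}=h_1^{2^s}$ and $g=y^2$. Squaring is an automorphism of $W$, so $g$ is uniform in $W$. Let $\theta=(\operatorname{ord}(y)+1)/2$, which we do not know. Then $g^\theta=y$. Also $y^\theta$ is the unique square root of $y$ in $W$, namely $h_1^{2^{s-1}}$.

Choose $u',v'$ uniformly below $2^{5\lambda}$, and run the previous step on $g$, $yg^{u'}$, and $yg^{v'}$. The hidden exponents are $u=\theta+u'$ and $v=\theta+v'$. Given $g$, this pair is within statistical distance $2^{1-4\lambda}\le\gamma/2$ of uniform. So with probability at least $\gamma/4$ the list contains
\[
X=g^{uv}=y^{\theta}\,y^{u'+v'}g^{u'v'},
\qquad\text{and then}\qquad
\zeta=h^{2^{s-1}}y^{u'+v'}g^{u'v'}X^{-1}.
\]
We try every member of the list. One trial finds a factor with probability at least $\gamma/(8\lambda)$, so $O(\lambda/\gamma)$ trials suffice.
\end{proof}

\subsection{Matrices from lattices}

The problem $\GapSVP_\gamma$ gives a basis of a $\lambda$-dimensional lattice and a number $b$. It asks whether the shortest nonzero vector has length at most $b$ or more than $\gamma b$.

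Put $q=2^\lambda$. A \emph{learning with errors} (LWE) sample \cite{regev} with secret $\beta\in\Z_q^\lambda$ and rate $\chi$ is a pair $(\alpha,\ \langle\alpha,\beta\rangle/q+e\bmod1)$. Here $\alpha\in\Z_q^\lambda$ is uniform, and $e\in\mathbb R$ has density proportional to $\exp(-\pi e^2/\chi^2)$. The following is Peikert's classical reduction for large moduli \cite{peikert}, combined with the search-to-decision reduction of Micciancio and Peikert \cite{mp}.

\begin{theorem}[\cite{peikert,mp}]
\label{thm:lwe}
Let $c\ge1$ be a constant and $\chi=\lambda^{-c}$. Suppose an oracle distinguishes, with advantage $1/\poly(\lambda)$, between $\poly(\lambda)$ LWE samples with a common uniform secret and the same number of uniform pairs. Then $\GapSVP_{\lambda^{c+2}}$ in dimension $\lambda$ can be solved in randomized polynomial time with this oracle.
\end{theorem}

We use the rounding construction of Banerjee, Peikert, and Rosen \cite{bpr}. Choose $\alpha_i,\beta_j\in\Z_q^\lambda$ uniformly, and let $M^{\mathrm{lat}}_{ij}$ be the most significant bit of $\langle\alpha_i,\beta_j\rangle\bmod q$.

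\begin{lemma}
\label{lem:lattice}
The matrix $M^{\mathrm{lat}}$ has depth $O(\lg\lambda)$, and it can be sampled with a representation in time $\poly(\lambda,m)$. If $m=\poly(\lambda)$ and $D$ has advantage $\Delta=1/\poly(\lambda)$ against $M^{\mathrm{lat}}$, then for some constant $c$, the problem $\GapSVP_{\lambda^c}$ can be solved in randomized polynomial time with oracle access to $D$.
\end{lemma}

\begin{proof}
Multiplication and iterated addition have logarithmic depth, which gives the first claim.

Let $M'_{ij}=1$ when $\langle\alpha_i,\beta_j\rangle/q+e_{ij}\bmod1$ lies in $[1/2,1)$, where the $e_{ij}$ are independent errors of rate $\chi$. With probability $1-2^{-\lambda}$ the vector $\alpha_i$ has an odd coordinate, and then $\langle\alpha_i,\beta_j\rangle$ is uniform in $\Z_q$. Hence
\[
\Pr[M'_{ij}\ne M^{\mathrm{lat}}_{ij}]=O(\chi+2^{-\lambda}).
\]
Choose $\chi$ to be an inverse power of $\lambda$ so small that the two matrices differ with probability at most $\Delta/2$. Then $D$ has advantage $\Delta/2$ against $M'$.

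Given $m$ challenge pairs, use their first components as the $\alpha_i$, and put their rounded second components in a random column $j$. Fill the earlier columns as in $M'$, using fresh secrets, and fill the later columns with uniform bits. By a hybrid argument, running $D$ distinguishes LWE samples from uniform pairs with advantage $\Delta/(2m)$. Now apply Theorem~\ref{thm:lwe}.
\end{proof}

\subsection{Matrices from local generators}
\label{sec:local}

For the Square we need a more restricted construction. A \emph{local generator with polynomial stretch} is a polynomial-time constructible family of maps from $\lambda$ bits to at least $\lambda^{1+\delta}$ bits, for a constant $\delta>0$, with two properties. Each output bit depends on a constant number of input bits, and no polynomial-time algorithm distinguishes the output on a uniform input from a uniform string with non-negligible advantage. The existence of such generators is a widely used assumption \cite{goldreich,ikos,jls}.

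Composing a generator with itself a constant number of times gives any polynomial output length $m$, still with constant locality. Let $G$ be the result, choose independent seeds $\beta_j$, and let $M^{\mathrm{loc}}_{ij}$ be bit $i$ of $G(\beta_j)$. By a hybrid argument over the columns, no polynomial-time algorithm has non-negligible advantage against $M^{\mathrm{loc}}$.

\section{(Group) Rubik's Square is hard to approximate}
\label{sec:square}

\subsection{Reductions}

For $i,j\in I$, possibly equal, cluster $(i,j)$ of the Square consists of the four cubie positions
\[
1=(j,i),\qquad 2=(-j,i),\qquad 3=(-j,-i),\qquad 4=(j,-i).
\]
Flipping row $i$, row $-i$, column $j$, or column $-j$ acts on it as $(1\,2)$, $(3\,4)$, $(1\,4)$, or $(2\,3)$, respectively. A cubie is upside down exactly when the number of its position has changed parity. So the permutation of these cubies determines the permutation of their stickers.

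Given an $r\times r$ Boolean matrix $M$, let $t(M)$ apply $(1\,2)(3\,4)$ to each cluster $(i,j)$ with $M_{ij}=1$, and fix everything else. The reduction outputs $t(M)$, or its coloring. Cluster $(i,j)$ shows the bottom color on top exactly when $M_{ij}=1$.

\subsection{Intuition}

A commutator of many rows with many columns changes a whole rectangle of clusters, at a cost proportional to its perimeter. A product of $\lambda$ such rectangles lets row $i$ look up one bit of a $\lambda$-bit seed stored in column $j$, for all $(i,j)$ at once. The group $A_4$ is rich enough to apply any function to a constant number of these bits. The last step is the usual way of computing in solvable groups \cite{bst}.

\subsection{Local generator $\to$ short solution}

\begin{lemma}
\label{lem:square-rectangle}
For $A,B\subseteq I$ and $\sigma\in A_4$, a sequence of $O(n)$ moves applies $\sigma$ to all clusters in $A\times B$ and fixes everything else. In particular, $t(M)\in RS_n$ for every $M$.
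\end{lemma}

\begin{proof}
Let $Y$ flip the rows in $A$, and let $X$ flip the columns in $B$. The commutator $[Y,X]$ is the same $3$-cycle on every cluster in $A\times B$. It is trivial on the stickers of cubies with $|y|\notin A$, because they form an invariant set on which $Y$ is trivial. Likewise it is trivial where $|x|\notin B$.

Now conjugate by the flips of all rows in $A$, all rows in $-A$, all columns in $B$, or all columns in $-B$. On the clusters in $A\times B$ these four operations generate $S_4$. So we obtain every $3$-cycle, and the $3$-cycles generate $A_4$.
\end{proof}

\begin{lemma}
\label{lem:square-yes}
If $M=M^{\mathrm{loc}}$ comes from a generator with $\lambda$-bit seeds and constant locality $k$, then $|t(M)|=O(\lambda n)$.
\end{lemma}

\begin{proof}
Write $M_{ij}=P_i(\xi_1(i,j),\dots,\xi_k(i,j))$, where $\xi_s(i,j)$ is bit $S_i(s)$ of $\beta_j$. Fix a $3$-cycle $\tau$. For each $b\le\lambda$, apply $\tau$ to the rectangle
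\[
\{i:S_i(s)=b\}\times\{j:\text{bit $b$ of $\beta_j$ is }1\}.
\]
Together these apply $\tau^{\xi_s(i,j)}$ to every cluster $(i,j)$, in $O(\lambda n)$ moves. Thus for each $u\in\Z_3^k$ we can apply $\tau^{u\cdot\xi(i,j)}$ to every cluster in $O(\lambda n)$ moves.

Identify the Klein four-subgroup of $A_4$ with the additive group of $\mathbb F_4$, so that $(1\,2)(3\,4)$ is $1$. Conjugation by $\tau$ is then multiplication by a primitive cube root of unity $\omega$. Fix a predicate $P$, and let $A=\{i:P_i=P\}$. Extend $P$ arbitrarily to a function $\Z_3^k\to\mathbb F_4$. Since $3$ is invertible in $\mathbb F_4$, Fourier inversion gives
\[
P(\xi)=\sum_{u\in\Z_3^k}c_u\,\omega^{u\cdot\xi},\qquad c_u\in\mathbb F_4.
\]
Apply $c_u$ to the rectangle $A\times I$, and conjugate this operation by $\tau^{u\cdot\xi}$. The result is $c_u\omega^{u\cdot\xi(i,j)}$ on $A\times I$ and trivial elsewhere. The product over all $u$ is $t(M)$ restricted to $A\times I$. There are only constantly many vectors $u$ and predicates $P$.
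\end{proof}

\subsection{Random matrix $\to$ no short solution}

\begin{lemma}
\label{lem:square-no}
If $M$ is uniform, then with probability $1-o(1)$ the coloring $t(M)(C_0)$ needs more than $n^2/(5\lg n)$ moves.
\end{lemma}

\begin{proof}
The $2^{r^2}=2^{n^2/4-O(n)}$ matrices give distinct colorings. There are at most $720$ solved colorings and $2n$ moves. So at most $720(2n+1)^{n^2/(5\lg n)}=2^{(1+o(1))n^2/5}$ colorings have a solution that short.
\end{proof}

\subsection{Conclusion}

\begin{theorem}
If a local generator with polynomial stretch exists, then for every $\varepsilon>0$, neither the Rubik's Square nor the Group Rubik's Square has a randomized polynomial-time $n^{1-\varepsilon}$-approximation.
\end{theorem}

\begin{proof}
Take $\lambda=\lceil n^{\varepsilon/2}\rceil$ and $m=r$. On $t(M^{\mathrm{loc}})$, the approximation returns $O(n^{2-\varepsilon/2})$ by Lemma~\ref{lem:square-yes}. On $t(M)$ for uniform $M$, it returns more than $n^2/(5\lg n)$ by Lemma~\ref{lem:square-no}. Each statement holds with probability at least $2/3-o(1)$. This gives a constant advantage against $M^{\mathrm{loc}}$, contrary to Section~\ref{sec:local}.
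\end{proof}

\section{(Group) Rubik's Cube is hard to approximate}
\label{sec:cube}

\subsection{Reductions}

Fix a sequence of $3$-cycles $\tau_1,\dots,\tau_p$ in $\Alt(R)$ such that every element of $\Alt(R)$ is the product of a subsequence. One can obtain it by writing each element as a product of $3$-cycles and concatenating these words. The number $p$ is an absolute constant. Repeat the sequence $\lceil\lg^2n\rceil$ times to get $\tau_1,\dots,\tau_s$, and put $m=sr=O(n\lg^2n)$.

Given an $m\times m$ Boolean matrix $M$, let $\nu(M)\in H$ act on the labels of each generic cluster $O_{ij}$ by
\[
\prod_{e=1}^{s}\tau_e^{\,M_{(e-1)r+i,\;j}}.
\]
The remaining entries of $M$ are ignored. Choose $f\in\Phi$ and $k_i\in K_i$ for $i\in I$, uniformly and independently. The reduction outputs
\[
t(M)=\nu(M)\,k_1k_2\cdots k_r\,f.
\]
This takes polynomial time and needs only the entries of $M$, not a representation.

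\subsection{Intuition}

As in the Square, a rectangle of clusters costs only its perimeter. The difference is that the group of a cluster is now $A_{24}$, in which every $3$-cycle is a commutator of $3$-cycles. If one move sequence acts on a set of clusters and a second acts on another set, their commutator acts only on the intersection. This is an AND gate, evaluated in all clusters simultaneously, and it can be nested to any depth. So a shallow matrix gives a position close to the solved state. A uniform matrix gives a nearly uniform position, which is far from the solved state.

\subsection{Shallow matrix $\to$ short solution}

The \emph{support} of a permutation is the set of points that it moves.

\begin{lemma}
\label{lem:commutator}
Suppose the supports of permutations $P$ and $Q$ intersect in a set $S$, and both $P(S)$ and $Q(S)$ are disjoint from $S$. Then $[P,Q]$ is the product of the disjoint $3$-cycles $(b,\ Pb,\ Qb)$ for $b\in S$.
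\end{lemma}

\begin{proof}
For $b\in S$, the points $P^{\pm1}b$ are fixed by $Q$, and the points $Q^{\pm1}b$ are fixed by $P$. Following the four factors gives $b\mapsto Pb\mapsto Qb\mapsto b$. If $b'$ is moved by $P$ and lies outside $S\cup P(S)$, then $Q$ fixes both $b'$ and $P^{-1}b'$, so $[P,Q]$ fixes $b'$. The same holds with $P$ and $Q$ exchanged. Points outside both supports are fixed.
\end{proof}

Let $E$ be a set of pairs of distinct inner indices, and let $\sigma\in\Alt(R)$. We write $\sigma^E$ for the element of $H$ that acts as $\sigma$ on the labels of $O_{ij}$ for every $(i,j)\in E$ and fixes all other positions. The next lemma is a version for labeled stickers of the parallel cluster moves of \cite{ddelw}.

\begin{lemma}
\label{lem:rectangle}
For disjoint $A,B\subseteq I$ and $\sigma\in\Alt(R)$, one can efficiently write $\sigma^{A\times B}$ as a product of $O(|A|+|B|)$ slice quarter turns. In particular, $H\le RC_n$.
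\end{lemma}

\begin{proof}
Assume that $A$ and $B$ are nonempty. Consider the rotations
\[
\varphi(x,y,z)=(x,-z,y),\qquad \psi(x,y,z)=(-y,x,z).
\]
Let $X_A$ turn each slice with $x\in A$ by $\varphi$, and define $X_B$ similarly. Let $U$ turn the top slice by $\psi$. Put $P=X_A$ and $Q=UX_BU^{-1}$.

The support of $P$ consists of the stickers on cubies with $x\in A$. The support of $Q$ consists of the stickers on cubies with $z<a$ and $x\in B$, together with those on cubies with $z=a$ and $y\in B$. Since $A\cap B=\emptyset$, the supports intersect in $S=\{p_{ij}:i\in A,\ j\in B\}$. The cubie $(i,j,a)$ is sent to $(i,-a,j)$ by $P$, and to $(j,-a,-i)$ by $Q$. Thus
\[
Pp_{ij}=\varphi p_{ij},\qquad Qp_{ij}=\varphi\psi^{-1}p_{ij},
\]
and both positions lie on the $-y$ face. By Lemma~\ref{lem:commutator}, $[P,Q]=\tau_0^{A\times B}$ for the $3$-cycle of labels $\tau_0=(1,\ \varphi,\ \varphi\psi^{-1})$. This takes $2|A|+2|B|+4$ turns.

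We get more $3$-cycles by two kinds of conjugation. First, $U$ acts in the same way on the labels of every generic cluster: it cycles the four top labels $\psi^k$ and fixes the others. Conjugating by powers of $U$ therefore gives $3$-cycles with supports $\{\psi^k,\varphi,\varphi\psi^{-1}\}$ for $k=0,1,2,3$. Second, a rotation $\mu\in R$ acts on the labels of every cluster by left multiplication. Conjugating a move sequence by $\mu$ just replaces each slice turn by another slice turn. So all left translates of these supports also occur, at cost $O(|A|+|B|)$ each.

The first four supports connect all four labels of the top face to each other and to a label of an adjacent face. Since $R$ is transitive on ordered pairs of adjacent faces, the translates connect all $24$ labels. A family of $3$-cycles whose supports connect all points generates the alternating group. Hence each $\sigma$ is a fixed word in these $3$-cycles, independent of $n$, $A$, and $B$.
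\end{proof}

We now run Barrington's construction \cite{barrington} with rectangles in place of input variables.

\begin{lemma}
\label{lem:barrington}
Let $A,B\subseteq I$ be disjoint, let $F$ be a formula of depth $d$, and let
\[
E=\{(i,j)\in A\times B:F(\alpha_i,\beta_j)=1\}.
\]
Then $|\tau^E|=O(4^d(|A|+|B|))$ for every $3$-cycle $\tau$.
\end{lemma}

\begin{proof}
We show by induction that $\tau^E$ is a product of at most $4^d$ elements of the form $\sigma^{A'\times B'}$ with $A'\subseteq A$ and $B'\subseteq B$. Lemma~\ref{lem:rectangle} then gives the bound.

A leaf of $F$ reads a bit of $\alpha_i$ or a bit of $\beta_j$, so its set $E$ is a rectangle. If $F=\neg F_1$, and $E_1$ is the set of $F_1$, then
\[
\tau^E=\tau^{A\times B}(\tau^{-1})^{E_1}.
\]
Finally, suppose $F=F_1\wedge F_2$, with sets $E_1$ and $E_2$. By Lemma~\ref{lem:commutator}, we can write $\tau=[\tau',\tau'']$ for two $3$-cycles whose supports share one label. Then
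\[
\tau^E=[(\tau')^{E_1},(\tau'')^{E_2}],
\]
because on a cluster outside $E_1\cap E_2$ one of the two arguments is trivial. Each case multiplies the number of rectangles by at most four.
\end{proof}

The row set and the column set must be disjoint. We arrange this by splitting.

\begin{lemma}
\label{lem:dyadic}
Let $T\subseteq I$ have size $b\ge2$. The ordered pairs of distinct elements of $T$ can be partitioned into rectangles $A\times B$ with $A\cap B=\emptyset$, arranged in levels $\ell=1,\dots,\lceil\lg b\rceil$. Level $\ell$ has at most $2^\ell$ rectangles, each with sides of size at most $\lceil b/2^\ell\rceil$.
\end{lemma}

\begin{proof}
Split $T$ into halves $A$ and $B$, take $A\times B$ and $B\times A$, and recurse within each half.
\end{proof}

\begin{corollary}
\label{cor:formula}
Suppose $E=\{(i,j)\in I^2:i\ne j,\ F(\alpha_i,\beta_j)=1\}$ for a formula $F$ of depth $d$. Then $|\tau^E|=O(4^dn\lg n)$ for every $3$-cycle $\tau$.
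\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:barrington} to the rectangles of Lemma~\ref{lem:dyadic} for $T=I$. Their side lengths sum to $O(n)$ on each level.
\end{proof}

\begin{theorem}
\label{thm:yes}
If $M$ has depth $d$, then $|t(M)|=O(4^dn\lg^3n)$. Given a representation of $M$, a move sequence of this length can be found in polynomial time.
\end{theorem}

\begin{proof}
The element $\nu(M)$ is a product of $s=O(\lg^2n)$ factors $\tau_e^{E_e}$, and Corollary~\ref{cor:formula} applies to each. By Lemma~\ref{lem:bounded}, $k_1\cdots k_rf$ costs $O(n)$ further turns. All the constructions above are explicit.
\end{proof}

\subsection{Random matrix $\to$ no short solution}

\begin{lemma}
\label{lem:uniform}
If $M$ is uniform, then $t(M)$ is within statistical distance $n^{-\omega(1)}$ of a uniform element of $RC_n$.
\end{lemma}

\begin{proof}
A random subproduct of $\tau_1,\dots,\tau_p$ takes each value in $\Alt(R)$ with probability at least $2^{-p}$. Its distribution is therefore a mixture that contains the uniform distribution with weight at least $2^{-p}$. A product of $\lceil\lg^2n\rceil$ independent copies is thus within $(1-2^{-p})^{\lg^2n}$ of uniform. Different clusters use different entries of $M$, so $\nu(M)$ is within $n^2(1-2^{-p})^{\lg^2n}=n^{-\omega(1)}$ of uniform on $H$.

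It remains to show that the coset of $k_1\cdots k_rf$ is uniform in $RC_n/H$. For $i\ne j$, a commutator of an element of $K_i$ with an element of $K_j$ fixes every position whose type omits $i$ or $j$. It is even on each of $O_{ij}$ and $O_{ji}$. So it lies in $H$, and the images of the groups $K_i$ in $RC_n/H$ commute. Multiplication therefore defines a homomorphism from $K_1\times\dots\times K_r$ onto a subgroup $\overline K$ of $RC_n/H$, and the image of $k_1\cdots k_r$ is uniform in $\overline K$.

The image $\overline\Phi$ of $\Phi$ normalizes $\overline K$, and together they contain the image of every move. Hence $RC_n/H=\overline K\,\overline\Phi$. The product of independent uniform elements of two subgroups is uniform on their product set, which completes the proof.
\end{proof}

The next lemma is the counting argument of \cite{ddelw}. Put
\[
\kappa=\frac{24!}{(4!)^6},\qquad c_*=\tfrac14\lg\kappa\approx12.88.
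\]

\begin{lemma}
\label{lem:counting}
Fix $\eta>0$, and let $t$ be uniform in $RC_n$. The probability that $t(C_0)$ can be solved in at most $(c_*-\eta)n^2/\lg n$ slice or wide moves is $2^{-\Omega(n^2)}$.
\end{lemma}

\begin{proof}
A generic cluster holds four stickers of each color, and its alternating group is transitive on the $\kappa$ such colorings. Conditioned on the coset $Ht$, the colorings of the generic clusters are therefore uniform and independent. So each coloring of the Cube has probability at most $\kappa^{-r(r-1)}=2^{-c_*n^2+O(n)}$. At most $720(27n+1)^L$ colorings can be solved in at most $L$ moves. For $L=(c_*-\eta)n^2/\lg n$, this number is $2^{(c_*-\eta+o(1))n^2}$.
\end{proof}

\subsection{Conclusion}

Both $M^N$ and $M^{\mathrm{lat}}$ have depth $O(\lg\lambda)$. By Theorem~\ref{thm:yes}, there is an absolute constant $c_0$ such that, for either matrix and all $\lambda\ge2$,
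\begin{equation}
\label{eq:length}
|t(M)|\le\lambda^{c_0}\,n\lg^3n.
\end{equation}

\begin{theorem}
\label{thm:main}
Consider any of the eight variants of the Rubik's Cube.
\begin{enumerate}
\item Suppose that, for some $\varepsilon>0$, it has a randomized polynomial-time $n^{1-\varepsilon}$-approximation. Then every integer can be factored in randomized polynomial time, and for some constant $c$, $\GapSVP_{\lambda^c}$ can be solved in randomized polynomial time. Both conclusions already follow from a randomized polynomial-time algorithm for Gap Rubik's Cube with threshold $n^{1+\varepsilon}$.
\item Suppose that, for some constant $C>c_0+4$, it has a randomized polynomial-time $(n/\lg^Cn)$-approximation. Then every $\lambda$-bit integer can be factored in randomized time $2^{O(\lambda^{c_0/(C-4)})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap}, an $n^{1-\varepsilon}$-approximation decides the gap problem with threshold $n^{1+\varepsilon/2}$ for large $n$. So for the first part it suffices to start from an algorithm for the gap problem with threshold $n^{1+\varepsilon}$, where $\varepsilon>0$ is arbitrary.

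Given $\lambda$, put $n=\lambda^{\lceil2c_0/\varepsilon\rceil}$. Let $D(M)$ run the gap algorithm on $t(M)$. If $M$ is $M^N$ or $M^{\mathrm{lat}}$, then \eqref{eq:length} gives $|t(M)|\le n^{1+\varepsilon/2}\lg^3n\le n^{1+\varepsilon}$ for large $\lambda$. So $D$ accepts with probability at least $2/3$. If $M$ is uniform, then $t(M)$ is a ``no'' instance with probability $1-o(1)$, by Lemmas~\ref{lem:uniform} and~\ref{lem:counting}. So $D$ accepts with probability at most $1/3+o(1)$.

Thus $D$ has advantage $1/4$ against $M^{\mathrm{lat}}$, and against $M^N$ for every admissible $N$ of $\lambda$ bits. Also $m=\poly(\lambda)$. Lemma~\ref{lem:lattice} now solves $\GapSVP_{\lambda^c}$. Lemma~\ref{lem:factoring} splits every odd integer with two distinct prime factors. Even numbers, perfect powers, and primes can be handled directly in polynomial time, so recursion gives complete factorizations.

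For the second part, let $n$ be the least power of two with $\lg^{C-4}n\ge2\lambda^{c_0}$, and put $L=\lambda^{c_0}n\lg^3n$. Then $2L\cdot n/\lg^Cn\le n^2/\lg n$, so Lemma~\ref{lem:gap} and the argument above again give advantage $1/4$ against $M^N$. Since $C>c_0+4$, we have $m\le2^\lambda$ for large $\lambda$. Lemma~\ref{lem:factoring} runs in time $\poly(\lambda,n)=2^{O(\lambda^{c_0/(C-4)})}$.
\end{proof}

For $C=4c_0+4$, the second part would factor in time $2^{O(\lambda^{1/4})}$, faster than the number field sieve. The reductions use the approximation algorithm as a black box. So the first part also excludes quantum algorithms, unless $\GapSVP$ with polynomial gap is in BQP.

We turn to hardness on average. Here \emph{efficient} adversaries are circuit families of polynomial size, and \emph{negligible} means smaller than every inverse polynomial.

\begin{theorem}
\label{thm:scramble}
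Assume at least one of the following.
\begin{enumerate}
\item[(F)] Some polynomial-time sampler outputs odd $\lambda$-bit integers with at least two distinct prime factors, for which efficient adversaries find a proper factor with only negligible probability.
\item[(L)] For every constant $c$, no efficient adversary solves $\GapSVP_{\lambda^c}$ in infinitely many dimensions $\lambda$.
\end{enumerate}
Then for every $\varepsilon>0$ there is a randomized $\poly(n)$-time algorithm that, for all large $n$, outputs at most $n^{1+\varepsilon}$ slice quarter turns whose product $t$ has these properties.
\begin{enumerate}
\item Every efficient adversary distinguishes $t$ from a uniform element of $RC_n$ with only negligible advantage.
\item For every fixed $\eta>0$, every efficient solver has only negligible probability of solving $t(C_0)$ within $(c_*-\eta)n^2/\lg n$ slice or wide moves.
\end{enumerate}
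\end{theorem}

\begin{proof}
Put $\lambda=\lfloor n^{\varepsilon/(2c_0)}\rfloor$. Under (F), sample $N$ and then $M=M^N$. Under (L), sample $M=M^{\mathrm{lat}}$. In both cases we know a representation, so Theorem~\ref{thm:yes} yields a move sequence for $t(M)$. By \eqref{eq:length}, its length is at most $n^{1+\varepsilon}$ for large $n$.

Suppose the first property fails. By Lemma~\ref{lem:uniform}, composing the adversary with the map $M\mapsto t(M)$ gives advantage $\Delta=1/\poly(\lambda)$ against $M$ for infinitely many $\lambda$. (The circuit for $\lambda$ has the relevant $n$ built in.) Under (L), this contradicts Lemma~\ref{lem:lattice}. Under (F), with probability at least $\Delta/2$ over $N$ the advantage against $M^N$ is at least $\Delta/2$. Lemma~\ref{lem:factoring} then finds a proper factor with overall probability at least $\Delta/4$, again a contradiction.

For the second property, consider the test that runs the solver and accepts if it returns a valid solution of the stated length. By Lemma~\ref{lem:counting}, this test accepts a uniform position with negligible probability. By the first property, the same is true of $t$.
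\end{proof}

The proof needs only some efficiently sampled pseudorandom matrix of depth $O(\lg\lambda)$. Any pseudorandom function in $\NC^1$ provides one, with keys as columns and random inputs as rows. So the conclusions of Theorem~\ref{thm:scramble}, and the $n^{1-\varepsilon}$ inapproximability, also hold under every assumption that yields such functions. See \cite{djk} for recent constructions.

\section{A matching approximation algorithm}
\label{sec:algorithm}

In this section the metric is STM or SQTM, and the stickers may be colored or labeled. We adapt the worst-case solver of \cite{ddelw}. The additional step is to confine the expensive part of its work to indices that an optimal solution uses.

\subsection{Solving the generic clusters}

\begin{lemma}
\label{lem:parity}
An element of $RC_n$ that fixes every position outside the generic clusters lies in $H$.
\end{lemma}

\begin{proof}
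Consider a cluster $O_{ij}$ with $1\le i,j\le a$. A slice at a nonzero coordinate $\pm c$ contains four of its positions for each occurrence of $c$ in the triple $(i,j,a)$. A quarter turn permutes those positions in $4$-cycles. Its sign on the cluster is thus $-1$ raised to the number of occurrences. A slice at coordinate $0$ misses the cluster.

Write $\sgn_{ij}$ for the sign on $O_{ij}$. For distinct $i,j\in I$, it follows that
\[
\sgn_{ij}=\sgn_{ia}\cdot\sgn_{ja}\cdot\sgn_{ii}
\]
holds for every quarter turn, and hence on all of $RC_n$. The three clusters on the right are not generic.
\end{proof}

\begin{lemma}
\label{lem:strips}
Let $T\subseteq I$ have size $b\ge2$. Suppose $\nu\in H$ is trivial outside the clusters $O_{ij}$ with $i,j\in T$. Then $\nu$ can be written in polynomial time as a product of $O(b^2/\lg b)$ slice quarter turns.
\end{lemma}

\begin{proof}
This is the strip method of \cite{ddelw}. Consider a rectangle $A\times B$ with disjoint sides of size at most $b'$. Cut $B$ into strips of width at most
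\[
w=\max\Bigl\{1,\Bigl\lfloor\frac{\lg b'}{2\lg|\Alt(R)|}\Bigr\rfloor\Bigr\}.
\]
Within a strip, group the rows by the sequence of permutations that $\nu$ prescribes along them. There are $O(\sqrt{b'})$ groups. For each group $A'$ and each $\sigma\in\Alt(R)$, apply Lemma~\ref{lem:rectangle} to $A'$ and the columns of the strip that require $\sigma$. A strip costs $O(b'+w\sqrt{b'})=O(b')$ turns, so the rectangle costs $O(b'^2/\lg(b'+1))$.

Now sum over the rectangles of Lemma~\ref{lem:dyadic}. The levels with $2^\ell\le\sqrt b$ contribute $O(b^2/\lg b)$, and the other levels contribute $O(b^{3/2})$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}
\label{thm:algorithm}
Given a configuration whose shortest solution has length $k\ge1$, a deterministic polynomial-time algorithm finds a solution of length
\[
O\Bigl(\min\Bigl\{\frac{k^2}{\lg(k+1)},\ \frac{n^2}{\lg n}\Bigr\}\Bigr).
\]
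In particular, it is an $O(n/\lg n)$-approximation.
\end{theorem}

\begin{proof}
The algorithm tries every solved configuration $C^*$, every $f\in\Phi$, and every set $J\subseteq I$ with $|J|\le1$. These are $O(n)$ guesses. For each guess it does the following.
\begin{enumerate}
\item For each $i\in I\setminus J$, search for $k_i\in K_i$ such that applying $k_if$ makes the configuration agree with $C^*$ on $\Omega_{J\cup\{i\}}$. Choose $k_i=1$ whenever possible, and discard the guess if no choice works. For $i\in J$, set $k_i=1$.
\item Apply $v=k_1\cdots k_rf$.
\item Let $T'$ be the set of indices of the generic clusters that still differ from $C^*$. Correct these clusters using Lemma~\ref{lem:strips}.
\end{enumerate}
It returns the shortest solution found.

On $\Omega_{J\cup\{i\}}$, the element $v$ acts as $k_if$. So after Step~2, every position outside the generic clusters is correct. Each generic cluster can then be corrected by an even permutation. For labeled stickers, this is Lemma~\ref{lem:parity}. For colored stickers, the cluster holds four stickers of each color, and exchanging two of the same color adjusts the parity. Hence Step~3 is valid.

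Let $w$ be an optimal solution, and let $T$ be the set of inner indices that it uses, so $|T|\le k$. Consider the guesses in which $C^*$ is the configuration that $w$ reaches and $f$ is the product of the outer moves of $w$. Deleting from $w$ all inner moves except those of index $i$ leaves a word of the form $k_i^*f$ with $k_i^*\in K_i$. If $i\notin T$, then $k_i^*=1$. If $J\cap T=\emptyset$, then $w$ acts on $\Omega_{J\cup\{i\}}$ as $k_i^*f$, so Step~1 succeeds.

The guess $J=\emptyset$ gives a solution of length $O(r+r^2/\lg r)$. This proves the bound in terms of $n$. It also proves the bound in terms of $k$ when $T=I$.

Otherwise take $J=\{u\}$ with $u\notin T$. Then $k_j=1$ for every $j\notin T$, so Step~2 uses $O(k+1)$ turns. We claim that $T'\subseteq T$. Let $j\notin T$ and $i\ne j$. We must show that $v$ solves $\Omega_{\{i,j\}}$. If $u\in\{i,j\}$, Step~1 guarantees this. If not, then $v$ acts on $\Omega_{\{i,j\}}$ as $k_if$, and $w$ acts there as $k_i^*f$. Both of these elements solve $\Omega_{\{i,u\}}$, so $k_i(k_i^*)^{-1}$ preserves $C^*$ on $\Omega_{\{i,u\}}$. That is, it keeps every position there on its face or, for labeled stickers, fixes every position there. Renaming $u$ to $j$ commutes with $K_i$, so the same holds on $\Omega_{\{i,j\}}$. Since $k_i^*f$ solves $\Omega_{\{i,j\}}$, so does $k_if$. This proves the claim, and Step~3 uses $O(k^2/\lg(k+1))$ turns.

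For the approximation ratio, use the first bound when $k\le n$ and the second when $k>n$.
\end{proof}

Theorem~\ref{thm:main} shows that the exponent $2$ in $k^2$ is optimal as well. A solver that always used $O(k^{2-\delta})$ moves would decide the gap problem with threshold $n^{1+\delta/2}$.

\subsection{Explicit hard positions}

Almost all positions need $\Omega(n^2/\lg n)$ moves, but it is difficult to exhibit one that needs even $n^{1+\delta}$. Let $\mathrm E$ denote deterministic time $2^{O(\ell)}$ on inputs of length $\ell$. Proving that $\mathrm E$ is not contained in nonuniform $\NC^1$ is a long-standing open problem.

\begin{corollary}
\label{cor:explicit}
Fix $\delta>0$. Suppose a deterministic algorithm, given $b$, runs in time $\poly(b)$ and outputs $t_b\in RC_n$ for some $n=n(b)\ge b^\delta$. If $|t_b|\ge n^{1+\delta}$ for infinitely many $b$, then $\mathrm E$ is not contained in nonuniform $\NC^1$.
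\end{corollary}

\begin{proof}
Steps~1 and~2 above, for labeled stickers and $J=\emptyset$, find in polynomial time a product $v$ of $O(n)$ turns with $vt_b\in H$. Write the action of $vt_b$ on $O_{ij}$ as $\prod_{e\le p}\tau_e^{\,B(b,e,i,j)}$, using a fixed choice of subsequence for each element of $\Alt(R)$. With its arguments written in binary, the Boolean function $B$ is in $\mathrm E$, and the relevant inputs have length $O(\lg n)$. If $B$ were in nonuniform $\NC^1$, it would have formulas of depth $O(\lg\lg n)$ on these inputs. Corollary~\ref{cor:formula} would then give $|t_b|\le n\lg^{O(1)}n$, a contradiction.
\end{proof}

Consider a deterministic polynomial-time many-one reduction from SAT to Gap Rubik's Cube whose output size is polynomially related to its input size. Applying it to unsatisfiable formulas of each length would produce a family as in Corollary~\ref{cor:explicit}. So any such NP-hardness proof would also prove this circuit lower bound. Kabanets and Cai \cite{kc} identified the same kind of obstacle for circuit minimization.

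\section{Future work}
\label{sec:future}

Our scrambles are designed to be hard, and their constants are far too large to matter for physical puzzles. The main remaining question is whether the ordinary scramble is hard too. Is the product of $n^{1+\varepsilon}$ independent uniform slice turns computationally indistinguishable from a uniform position? Statistical mixing takes $\Theta(n^2/\log n)$ turns \cite{hough}, so a positive answer would separate computational mixing from statistical mixing for a natural random walk.

It is also open whether a polynomial gap is NP-hard under randomized reductions, to which Corollary~\ref{cor:explicit} does not apply. For the Cube in the slice metrics, and assuming that factoring needs time $2^{\lambda^{\Omega(1)}}$, the best ratio lies between $n/\log^Cn$ and $O(n/\log n)$. We do not know the correct power of the logarithm. For the Square, whose cluster group is solvable, we do not know how to replace local generators by factoring or lattices.

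\begin{thebibliography}{99}

\bibitem{akrr} E.~Allender, M.~Kouck\'y, D.~Ronneburger, and S.~Roy. The pervasive reach of resource-bounded Kolmogorov complexity in computational complexity theory. \emph{J. Comput. Syst. Sci.}, 77(1):14--40, 2011.

\bibitem{bpr} A.~Banerjee, C.~Peikert, and A.~Rosen. Pseudorandom functions and lattices. In \emph{EUROCRYPT}, 2012.

\bibitem{barrington} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\NC^1$. \emph{J. Comput. Syst. Sci.}, 38(1):150--164, 1989.

\bibitem{bst} D.~A.~M. Barrington, H.~Straubing, and D.~Th\'erien. Non-uniform automata over groups. \emph{Inf. Comput.}, 89(2):109--132, 1990.

\bibitem{bch} P.~Beame, S.~Cook, and H.~J. Hoover. Log depth circuits for division and related problems. \emph{SIAM J. Comput.}, 15(4):994--1003, 1986.

\bibitem{bbr} E.~Biham, D.~Boneh, and O.~Reingold. Breaking generalized Diffie--Hellman modulo a composite is no easier than factoring. \emph{Inf. Process. Lett.}, 70:83--87, 1999.

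\bibitem{ddelw} E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, A.~Lubiw, and A.~Winslow. Algorithms for solving Rubik's Cubes. In \emph{ESA}, pages 689--700, 2011. arXiv:1106.5736.

\bibitem{der} E.~D. Demaine, S.~Eisenstat, and M.~Rudoy. Solving the Rubik's Cube optimally is NP-complete. In \emph{STACS}, 2018. arXiv:1706.06708.

\bibitem{djk} Y.~Ding, A.~Jain, and I.~Komargodski. Pseudorandom functions in $\NC^1$ from LWE/LPN/CDH (or: how to build low-depth PRFs, generically). arXiv:2608.25213, 2026.

\bibitem{goldreich} O.~Goldreich. Candidate one-way functions based on expander graphs. ECCC TR00-090, 2000.

\bibitem{gl} O.~Goldreich and L.~Levin. A hard-core predicate for all one-way functions. In \emph{STOC}, 1989.

\bibitem{hough} B.~Hough. Total variation cutoff for random slice turns on the labelled Rubik's cube. arXiv:2612.35427, 2026.

\bibitem{ikos} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Cryptography with constant computational overhead. In \emph{STOC}, 2008.

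\bibitem{jls} A.~Jain, H.~Lin, and A.~Sahai. Indistinguishability obfuscation from well-founded assumptions. In \emph{STOC}, 2021.

\bibitem{kc} V.~Kabanets and J.-Y. Cai. Circuit minimization problem. In \emph{STOC}, 2000.

\bibitem{kv} M.~Kearns and L.~Valiant. Cryptographic limitations on learning Boolean formulae and finite automata. \emph{J. ACM}, 41(1):67--95, 1994.

\bibitem{mp} D.~Micciancio and C.~Peikert. Trapdoors for lattices: simpler, tighter, faster, smaller. In \emph{EUROCRYPT}, 2012.

\bibitem{miller} G.~L. Miller. Riemann's hypothesis and tests for primality. \emph{J. Comput. Syst. Sci.}, 13(3):300--317, 1976.

\bibitem{mrpd} J.~Mrzyglocki, T.~Rokicki, M.~Perroni-Scharf, and E.~D. Demaine. Solving large Rubik's Cubes within a factor of $1.15+o(1)$ of optimal. arXiv:2611.11018, 2026.

\bibitem{nr} M.~Naor and O.~Reingold. Synthesizers and their application to the parallel construction of pseudo-random functions. \emph{J. Comput. Syst. Sci.}, 58(2):336--375, 1999.

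\bibitem{peikert} C.~Peikert. Public-key cryptosystems from the worst-case shortest vector problem. In \emph{STOC}, 2009.

\bibitem{ratner} D.~Ratner and M.~Warmuth. The $(n^2-1)$-puzzle and related relocation problems. \emph{J. Symbolic Comput.}, 10(2):111--137, 1990.

\bibitem{rr} A.~Razborov and S.~Rudich. Natural proofs. \emph{J. Comput. Syst. Sci.}, 55(1):24--35, 1997.

\bibitem{regev} O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM}, 56(6), 2009.

\bibitem{shmuely} Z.~Shmuely. Composite Diffie--Hellman public-key generating systems are hard to break. Technical Report 356, Technion, 1985.

\bibitem{yao} A.~C. Yao. Theory and applications of trapdoor functions. In \emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
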